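\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HCstr}{H_{\CB\text{-}\mathrm{str}}}
\newcommand{\GammaF}{\Gamma_{\F}}
\newcommand{\rk}{\textup{(rk)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Quadratic forms and stratified-algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

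\begin{document}
\maketitle

\begin{abstract}
Kucharz and Kurdyka gave a cohomological characterization of the compact
real algebraic varieties on which every topological vector bundle of
constant rank has a multiple isomorphic to a stratified-algebraic vector
bundle. We give a short proof of their theorem by showing that both of its
conditions hold for every compact variety. The proof rests on two lemmas,
one on quadratic forms and one on gluing along strata. A separate argument
shows that the multiple conjectured by Kucharz suffices in all dimensions.
\end{abstract}

\section{Introduction and main results}\label{sec-1}

Stratified-algebraic vector bundles were introduced by Kucharz and Kurdyka
in \cite{KK1}, and compared with topological vector bundles in
\cite{KK1,Ku,KK2}. The aim of this paper is to give a simple proof of the
main theorem of \cite{KK2}. That proof occupies Section~\ref{sec-2}.
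Section~\ref{sec-3} contains a quantitative supplement, on which nothing in
Section~\ref{sec-2} depends.

A \emph{real algebraic variety} is here an affine real algebraic variety in
the sense of \cite{BCR}. Topological terms refer to the Euclidean topology
unless the word Zariski is attached. The letter $\F$ denotes $\R$, $\CB$ or
$\HB$, and $d(\F)=\dim_{\R}\F$. Scalars act on the left.

Let $X$ be a real algebraic variety. A \emph{stratification} of $X$ is a
finite partition into Zariski locally closed subvarieties, called strata. A
map from $X$ to a variety is \emph{stratified-regular} if it is continuous,
and regular on each stratum of some stratification. Likewise, a topological
$\F$-vector subbundle of $X\times\F^n$ is \emph{stratified-algebraic} if it
is an algebraic subbundle over each stratum of some stratification. A
topological bundle \emph{admits a stratified-algebraic structure} if it is
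isomorphic to such a subbundle. This is possible only if it has
\emph{property} \rk: each level set of its rank is a finite union of
Zariski locally closed sets. Bundles of constant rank have this property.

In the Grothendieck group $K_{\F}(X)$ of topological $\F$-vector bundles,
the bundles with property \rk{} generate a subgroup
$K_{\F}^{\mathrm{(rk)}}(X)$, and the stratified-algebraic ones generate a
smaller subgroup $K_{\F\text{-}\mathrm{str}}(X)$. Set
\[
\GammaF(X)=K_{\F}^{\mathrm{(rk)}}(X)/K_{\F\text{-}\mathrm{str}}(X).
\]
The theorem in question relates this group to the subgroups
$\HCstr^{2k}(X;\Z)\subseteq H^{2k}(X;\Z)$, whose definition is recalled in
Section~\ref{sec-2}.

\begin{theorem}[{\cite[Theorem~1.3]{KK2}}]\label{th-KK}
If $X$ is a compact real algebraic variety, then the following conditions
are equivalent:
\begin{enumerate}
\item[\rm(a)] $\GammaF(X)$ is finite.
\item[\rm(b)] $H^{4k}(X;\Z)/\HCstr^{4k}(X;\Z)$ is finite for all $k\geq1$
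with $8k-2<\dim X$.
\end{enumerate}
\end{theorem}

The proof in \cite{KK2} passes through spherical cohomology classes. It
uses Serre's theorem on maps into spheres, a theorem on continuous rational
maps into spheres, resolution of singularities, and results of \cite{KK1}
on K-theory, blowups and restriction of scalars. We use none of these, and
construct the required bundles directly. Write $\xi(r)$ for the direct sum
of $r$ copies of $\xi$.

\begin{theorem}\label{th-main}
Let $\xi$ be a topological $\F$-vector bundle with property \rk{} on a
compact real algebraic variety $X$. Then $\xi(r)$ admits a
stratified-algebraic structure for some power $r$ of $2$.
\end{theorem}

\begin{corollary}\label{cor-main}
For every compact real algebraic variety $X$, the group $\GammaF(X)$ is a
finite $2$-group, and $H^{2k}(X;\Z)/\HCstr^{2k}(X;\Z)$ is finite for all
$k\geq 1$.
\end{corollary}

Thus (a) and (b) are always true, and Theorem~\ref{th-KK} follows. The
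finiteness of $\GammaF(X)$ was conjectured in \cite{Ku}. It was proved in
\cite{KK2} when $\dim X\leq8$, and under hypotheses on the cohomology
of~$X$.

The idea is as follows. The bundle $\xi$ is the positive part of a
Hermitian form with regular coefficients. Over the function field of an
irreducible subvariety this form has the same signature at every ordering,
so a multiple of it splits into a positive and a negative part. This gives,
on each stratum of a stratification, an algebraic bundle making an angle of
at most $60^\circ$ with $\xi(r)$. A bound on the angle is all that is needed
to glue these bundles.

Theorem~\ref{th-main} gives no bound on $r$. A longer argument provides one.

\begin{theorem}\label{th-exp}
In Theorem~\ref{th-main}, one can take for $r$ the least of the numbers
$1,2,4,\dots$ satisfying $r\,d(\F)\geq\dim X$. In particular,
$r\GammaF(X)=0$ for this $r$.
\end{theorem}

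This is the value conjectured in \cite{Ku}, where the case $\dim X\leq5$ is
proved. Theorem~\ref{th-exp} contains \cite[Theorem~1.6]{KK2}, which gives
the same value for $\dim X\leq7$, and four times this value for $\dim X=8$.

Several ideas come from earlier work. The gluing step, Lemma~\ref{lem-glue},
is a variant without blowups of \cite[Theorem~5.4]{KK1}, and the use of the
Koll\'ar--Nowak extension theorem to approximate maps into Grassmannians is
due to \cite{KK1}. The comparison of quadratic forms with topological data
up to a power of $2$ goes back to Mah\'e \cite{Ma} and Brumfiel \cite{Br}.
In their work the form is algebraic, but its positive part need not be. That
only $2$-torsion should remain was suggested by the computation in
\cite{BKKMP} of the cohomological dimension of the space of $\R$-places
of~$\R(x,y)$.

\begin{notation}
We give $\F^n$ the inner product $\langle u,v\rangle=\sum u_i\bar v_i$. The
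space $\End(\F^n)$ of $\F$-linear endomorphisms carries the operator norm,
and $b^*$ is the adjoint of $b$. The orthogonal projections form a compact
real algebraic variety
\[
\G(\F^n)=\{p\in\End(\F^n)\mid p=p^2=p^*\},
\]
which is the disjoint union of the Grassmannians of $\F^n$.
\end{notation}

\section{Multiples of topological vector bundles}\label{sec-2}

We quote two results. The first is Pfister's local-global principle.

\begin{theorem}[{\cite{Pf2}, \cite[Theorem~VIII.3.2]{Lam}}]\label{th-Pf}
Let $\varphi$ and $\psi$ be nondegenerate quadratic forms of the same
dimension over a formally real field. If their signatures agree at every
ordering, then for some power $r$ of $2$ the orthogonal sum of $r$ copies of
$\varphi$ is isometric to that of $r$ copies of $\psi$.
\end{theorem}

The second is the extension theorem of Koll\'ar and Nowak, who call
stratified-regular functions continuous hereditarily rational.

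\begin{theorem}[{\cite[Theorem~10]{KN}}]\label{th-KN}
If $Z$ is a Zariski closed subvariety of a real algebraic variety $X$, then
each stratified-regular function on $Z$ extends to a stratified-regular
function on $X$.
\end{theorem}

Let $X$ be a compact real algebraic variety. A continuous map
$P\colon X\to\G(\F^n)$ \emph{describes} the bundle $\xi$ with fibers
$\im P(x)$, and up to isomorphism every topological bundle arises in this
way. The map $P_r=P\oplus\dots\oplus P\colon X\to\G(\F^{rn})$ describes
$\xi(r)$. A stratified-regular map describes a stratified-algebraic bundle.
Two maps $P,Q$ with $\|P-Q\|<1$ on $X$ describe isomorphic bundles, since
$Q(x)$ is then injective on $\im P(x)$, and vice versa.

For $p,q$ in $\G(\F^n)$, we say that $q$ is \emph{near} $p$ if they have the
same rank and
\[
|w|\leq 2|pw|\quad\text{for all }w\in\im q.
\]
Nearness is preserved by direct sums, and the pairs $(p,q)$ with $q$ near
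$p$ form a compact set.

\begin{lemma}\label{lem-generic}
Let $X$ be a compact real algebraic variety, and let $P\colon X\to\G(\F^n)$
describe a bundle with property \rk. For each nonempty Zariski closed
$Y\subseteq X$, there exist a power $r$ of $2$, a nonempty Zariski open
$U\subseteq Y$, and a regular map $q\colon U\to\G(\F^{rn})$ such that $q(x)$
is near $P_r(x)$ for all $x\in U$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is irreducible, since $U$ can be chosen in one
irreducible component and disjoint from the others. By property \rk, the
rank of $P$ has a constant value $k$ on a nonempty Zariski open
$U\subseteq Y$. We shrink $U$ below as needed.

By the Weierstrass theorem, there is a regular map $A\colon Y\to\End(\F^n)$
with $A=A^*$ and $\|A-(2P-I)\|\leq\frac12$. Set
$h_x(u,v)=\langle A(x)u,v\rangle$. This Hermitian form is positive definite
on $\im P(x)$ and negative definite on $\ker P(x)$. The orthogonal sum
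$h^r_x$ of $r$ copies of it satisfies
\begin{equation}\label{eq-cone}
h^r_x(w,w)\leq 2|P_r(x)w|^2-\tfrac12|w|^2\quad\text{for all }w\in\F^{rn}.
\end{equation}

The field $K$ of rational functions on $Y$ is formally real, so
$D=K\otimes_{\R}\F$ is a division ring. Regard $h$ as a Hermitian form on
$D^n$, choose an orthogonal basis $e_1,\dots,e_n$, and set
$a_i=h(e_i,e_i)\in K$. We may assume that the $e_i$ are regular and linearly
independent at each point $x$ of $U$. By the law of inertia, $k$ of the
numbers $a_i(x)$ are positive and $n-k$ are negative. By the Artin--Lang
theorem \cite[Section~4.1]{BCR}, the signs of the $a_i$ at any ordering of
$K$ are attained at some point of $U$. Hence the quadratic form
$\varphi=\sum a_it_i^2$ has signature $k-(n-k)$ at every ordering of $K$.

By Theorem~\ref{th-Pf}, for some power $r$ of $2$, the sum of $r$ copies of
$\varphi$ is isometric to a diagonal form with $rk$ entries $1$ and $r(n-k)$
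entries $-1$. Since $\varphi$ is the restriction of $h$ to the $K$-span of
the $e_i$, we obtain $w_1,\dots,w_{rk}\in D^{rn}$ with
$h^r(w_i,w_j)=\delta_{ij}$. We may assume that they are regular on $U$. For
$x\in U$, the vectors $w_i(x)$ span a subspace of dimension $rk$ on which
$h^r_x$ is positive definite. The orthogonal projection $q(x)$ onto this
subspace is regular in $x$, and is near $P_r(x)$ by \eqref{eq-cone}.
\end{proof}

In the next lemma, no compatibility between the maps $q_i$ is required.

\begin{lemma}\label{lem-glue}
Let $X$ be a compact real algebraic variety and $P\colon X\to\G(\F^n)$ a
continuous map. Suppose that there are Zariski closed subvarieties
\[
\varnothing=X_0\subseteq X_1\subseteq\dots\subseteq X_m=X
\]
and regular maps $q_i\colon X_i\setminus X_{i-1}\to\G(\F^n)$ with $q_i(x)$
near $P(x)$ for all $x\in X_i\setminus X_{i-1}$. Then $P$ is a uniform limit
of stratified-regular maps $X\to\G(\F^n)$.
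\end{lemma}

\begin{proof}
Consider the pairs $(b,q)\in\End(\F^n)\times\G(\F^n)$ such that $b$ is
injective on $\im q$. They form a Zariski open set, on which the orthogonal
projection onto $b(\im q)$ is given by the regular map
\[
\Phi(b,q)=bq\,(qb^*bq+I-q)^{-1}qb^*.
\]
If $q$ is near $p$, then $\Phi(p,q)=p$. Fix $\varepsilon\in(0,1)$. By
compactness, there is $\delta\in(0,\varepsilon)$ such that
\begin{equation}\label{eq-Phi}
q\text{ near }p,\ \ \|b-p\|<\delta\quad\Longrightarrow\quad
\Phi(b,q)\text{ is defined and }\|\Phi(b,q)-p\|<\varepsilon.
\end{equation}

We use induction on $m$, the case $m=0$ being trivial. Set $Z=X_{m-1}$, and
let $Q'\colon Z\to\G(\F^n)$ be stratified-regular with $\|Q'-P\|<\delta$ on
$Z$. By Theorem~\ref{th-KN}, $Q'$ has a stratified-regular extension
$E\colon X\to\End(\F^n)$. Choose a regular map $A\colon X\to\End(\F^n)$ with
$\|A-P\|<\delta/2$, and a regular function $g$ with $g^{-1}(0)=Z$. For
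$t>0$, the map
\[
B=A+\frac{E-A}{1+tg^2}
\]
is stratified-regular and equals $Q'$ on $Z$. For large $t$ we have
$\|B-P\|<\delta$ on $X$. Indeed, on the open neighborhood of $Z$ where
$\|E-P\|<\delta$ this holds by convexity, and on its compact complement $B$
tends uniformly to $A$. Define $Q\colon X\to\G(\F^n)$ by
\[
Q=Q'\ \text{ on }Z,\qquad Q=\Phi(B,q_m)\ \text{ on }X\setminus Z.
\]
Then $\|Q-P\|<\varepsilon$ by \eqref{eq-Phi}, and $Q$ is stratified-regular
on each of $Z$ and $X\setminus Z$.

It remains to show that $Q(x_j)\to Q(z)$ if points $x_j\in X\setminus Z$
converge to $z\in Z$. By compactness, we may assume that $q_m(x_j)$
converges to some $q$. This $q$ is near $P(z)$, so
$Q(x_j)\to\Phi(Q'(z),q)$ by \eqref{eq-Phi}. The projections $Q'(z)$, $P(z)$
and $q$ have the same rank, and $Q'(z)$ is injective on $\im q$. Therefore
$\Phi(Q'(z),q)=Q'(z)=Q(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
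Let $P$ describe $\xi$. Apply Lemma~\ref{lem-generic} to $Y=X$, then to
$X\setminus U$, and so on. The process stops because the Zariski topology is
Noetherian. Let $r$ be the largest of the powers of $2$ that occur. Replacing
each map $q$ by a direct sum of copies of itself, we see that $P_r$
satisfies the hypothesis of Lemma~\ref{lem-glue}. Hence there is a
stratified-regular map $Q\colon X\to\G(\F^{rn})$ with $\|Q-P_r\|<1$. It
describes a stratified-algebraic bundle isomorphic to $\xi(r)$.
\end{proof}

We now recall the definition of $\HCstr^{2k}(X;\Z)$ from \cite{KK1}. Write a
compact nonsingular real algebraic variety $V$ as the real locus, assumed
Zariski dense, of a nonsingular projective variety $\mathbb V$ over $\R$. A
class in $H^{2k}(V;\Z)$ is \emph{$\CB$-algebraic} if it is the restriction
of the class of a complex algebraic cycle on $\mathbb V(\CB)$. The group
$\HCstr^{2k}(X;\Z)$ consists of the pullbacks of $\CB$-algebraic classes
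under stratified-regular maps from $X$ to such varieties $V$.

If $V$ is a complex Grassmannian, viewed as a real variety, then all its
integral cohomology classes are $\CB$-algebraic. Indeed, one can take for
$\mathbb V(\CB)$ the product of $V$ and its conjugate, with $V$ embedded
diagonally, and use the Schubert cycles of the first factor.

\begin{proof}[Proof of Corollary~\ref{cor-main} and Theorem~\ref{th-KK}]
Since $X$ is a compact polyhedron \cite[Section~9.2]{BCR}, the groups
$K_{\F}(X)$ and $H^*(X;\Z)$ are finitely generated. Thus $\GammaF(X)$ is
finitely generated. By Theorem~\ref{th-main}, each of its elements is killed
by a power of $2$, so it is a finite $2$-group.

Let $k\geq1$, and let $s_k=k!\ch_k$ be the $k$th Newton polynomial in the
Chern classes. It is an additive integral characteristic class. The Chern
character is an isomorphism
$K_{\CB}(X)\otimes\Q\to H^{\mathrm{even}}(X;\Q)$, see \cite{AH}, so the
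classes $s_k(\xi)$ generate a subgroup of finite index in $H^{2k}(X;\Z)$.
Bundles $\xi$ of constant rank suffice for this, as we may add to $\xi$ a
bundle that is trivial on each connected component. For such a $\xi$, the
preceding proof gives $\xi(r)\cong Q^*\gamma$, where $Q$ is a
stratified-regular map to a complex Grassmannian and $\gamma$ is the
tautological bundle. Then
\[
r\,s_k(\xi)=Q^*s_k(\gamma)\in\HCstr^{2k}(X;\Z).
\]
So the finitely generated group $H^{2k}(X;\Z)/\HCstr^{2k}(X;\Z)$ is torsion,
hence finite. In particular, both conditions in Theorem~\ref{th-KK} hold.
\end{proof}

\section{Line bundles and the exponent}\label{sec-3}

To prove Theorem~\ref{th-exp}, it suffices to prove Lemma~\ref{lem-generic}
with the prescribed $r$. We do this by reducing to real line bundles,
without using Theorem~\ref{th-Pf}.

In this section $V$ is a compact irreducible nonsingular real algebraic
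variety. A \emph{modification} of $V$ is a regular map $V'\to V$, from
another such variety, that restricts to a biregular isomorphism between
nonempty Zariski open subsets. Objects on $V$ and their pullbacks to $V'$
are denoted by the same letters. A \emph{Nash} map is an analytic
semialgebraic map, and a \emph{Nash bundle} is a bundle described by a Nash
map to some $\G(\F^n)$.

The first lemma is a standard application of Hironaka's theorem \cite{Hi};
compare \cite{BM}.

\begin{lemma}\label{lem-Nash}
Let $f\colon V\to\R^l$ and $g\colon V\to\R$ be Nash maps. If $g^{-1}(0)$ is
nowhere dense and $f/g$ is bounded on its complement, then $f/g$ extends to
a Nash map on some modification of $V$.
\end{lemma}

\begin{proof}
On each connected component of $V$, the Nash functions form a domain, and
$g$ is a nonzero element algebraic over the ring of regular functions on
$V$. So it satisfies an equation with nonzero constant term, and divides
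this term. Taking the product over the components, we find a nonzero regular
function $b$ on $V$ that is a Nash multiple of $g$. By Hironaka's theorem,
after a modification $b$ is locally a monomial times a unit, in suitable
analytic coordinates. The same is then true of its divisor $g$. Finally, an
analytic function whose quotient by a monomial is bounded is divisible by
that monomial.
\end{proof}

\begin{lemma}\label{lem-split}
Let $\xi$ be a topological $\F$-vector bundle of constant rank on $V$. After
a modification, $\xi$ is isomorphic to a direct sum of bundles
$\F\otimes\lambda$, where each $\lambda$ is a Nash $\R$-line bundle.
\end{lemma}

\begin{proof}
Let $P$ describe $\xi$, and let $A$ be a self-adjoint regular approximation
of $2P-I$. The projection onto the sum of the positive eigenspaces of $A$ is
a Nash map close to $P$, so we may assume that $\xi$ is a Nash bundle. If
its rank is positive, choose a Nash section $v$ that vanishes identically on
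no connected component. Apply Lemma~\ref{lem-Nash} to the real orthogonal
projection onto $\R v$, which is bounded and has denominator $|v|^2$. After a
modification, we get a Nash $\R$-line subbundle $\lambda\subseteq\xi$. Its
$\F$-span is isomorphic to $\F\otimes\lambda$, and the orthogonal complement
of this span in $\xi$ is a Nash bundle. Induction on the rank completes the
proof.
\end{proof}

Next comes Pfister's doubling construction \cite{Pf1}, with coefficients in
$\F$. For a matrix $S$, we write $S^*$ for its conjugate transpose.

\begin{lemma}\label{lem-square}
Let $L$ be a field containing $\R$, and $r$ a power of $2$. If a nonzero
$c\in L$ is a sum of $r\,d(\F)$ squares, then $SS^*=cI$ for some
$S\in\Mat_r(L\otimes_{\R}\F)$.
\end{lemma}

\begin{proof}
For $r=1$, use the norm of $\F$. For $r>1$, write $c=a+b$, where $a$ and $b$
are sums of $r\,d(\F)/2$ squares. If one of them is zero, take the direct
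sum of two copies of a matrix of size $r/2$ given by induction. Otherwise,
let $S_1S_1^*=aI$ and $S_2S_2^*=bI$. Then also $S_1^*S_1=aI$ and
$S_2^*S_2=bI$, and we can take
\[
S=\begin{pmatrix}S_1&S_2\\-a^{-1}S_1S_2^*S_1&S_1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-line}
Let $\lambda\subseteq V\times\R^n$ be a Nash $\R$-line bundle, and $r$ a
power of $2$ with $r\,d(\F)\geq\dim V$. After a modification,
$\F^r\otimes\lambda$ is isomorphic to an algebraic $\F$-vector bundle.
\end{lemma}

\begin{proof}
Set $m=r\,d(\F)$. Projecting $m$ generic constant vectors to $\lambda$, we
get a Nash section $s=(s_1,\dots,s_m)$ of $\lambda(m)$ transverse to the
zero section. Its zero set $\Sigma$ is finite, and is empty unless
$\dim V=m$. Let $u\colon V\to\R^l$ be a regular map whose components
generate the ideal of $\Sigma$. Near $\Sigma$, both $|u|$ and $|s|$ are
comparable to the distance from $\Sigma$. Hence $|u|/|s|$ lies between two
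positive constants on $V\setminus\Sigma$. After blowing up $\Sigma$, the
lines $\R u(x)$ extend to an algebraic $\R$-line bundle
$\mu\subseteq V\times\R^l$.

Choose a Nash section $v$ of $\lambda$ that vanishes identically on no
connected component. On each component we have $s_i=t_iv$, where $t_i$
belongs to the field $L$ of quotients of Nash functions. By
Lemma~\ref{lem-square}, there is $S\in\Mat_r(L\otimes_{\R}\F)$ with
\[
SS^*=(t_1^2+\dots+t_m^2)I=\frac{|s|^2}{|v|^2}\,I.
\]
Consider the quotient of Nash maps
\[
\phi=\frac{S\otimes v\otimes u}{|s|^2},
\]
with values in $\Mat_r(\F)\otimes_{\R}\R^n\otimes_{\R}\R^l$. On a dense open
set, it has the form
\begin{equation}\label{eq-phi}
\phi(x)=\rho\,T\otimes v'\otimes u',
\end{equation}
where $\rho=|u(x)|/|s(x)|$, the matrix $T$ is unitary, and
$v'\in\lambda_x$, $u'\in\mu_x$ are unit vectors. In particular $\phi$ is
bounded, so by Lemma~\ref{lem-Nash} it extends continuously after a
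modification. Since $\rho$ is bounded away from $0$, the extension has the
form \eqref{eq-phi}, with some $\rho>0$, at every point. The maps
\[
z\otimes y\longmapsto\rho\,\langle y,u'\rangle\,zT\otimes v'
\qquad(z\in\F^r,\ y\in\mu_x)
\]
depend linearly on $\phi(x)$, and define an isomorphism from the algebraic
bundle $\F^r\otimes\mu$ onto $\F^r\otimes\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exp}]
Let $P\colon X\to\G(\F^n)$ describe $\xi$, and let $Y\subseteq X$ be an
irreducible Zariski closed subvariety. Let $\pi\colon V\to Y$ be a
resolution of singularities. By property \rk, the rank of $\pi^*\xi$ is
constant on a nonempty Zariski open subset of $V$. This subset is dense, so
the rank is constant. By Lemmas~\ref{lem-split} and~\ref{lem-line}, we may
assume that $\pi^*\xi(r)$ is isomorphic to an algebraic bundle.

A continuous map from a compact real algebraic variety to a Grassmannian is
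a uniform limit of regular maps if the bundle it describes is isomorphic to
an algebraic one \cite[Theorem~13.3.1]{BCR}. So there is a regular map
$q'\colon V\to\G(\F^{rn})$ with $\|q'-P_r\circ\pi\|\leq\frac12$. On a
nonempty Zariski open subset of $Y$ over which $\pi$ is an isomorphism, the
map $q=q'\circ\pi^{-1}$ is regular, and $q(x)$ is near $P_r(x)$. Thus
Lemma~\ref{lem-generic} holds with the prescribed $r$, and the proof of
Theorem~\ref{th-main} applies unchanged.
\end{proof}

\begin{remark}
Let $\xi$ be a topological $\CB$-line bundle on a compact real algebraic
variety. By Lemma~\ref{lem-split}, on a suitable resolution of any
irreducible subvariety we have $\xi\cong\CB\otimes\lambda$ with $\lambda$ a
real line bundle, so $\xi^{\otimes2}$ is trivial there. The last proof then
shows that $\xi^{\otimes2}$ admits a stratified-algebraic structure. This
was conjectured in \cite{Ku}, and proved in \cite[Theorem~3.4]{KK2} when the
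second cohomology group is generated by spherical classes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch, Vector bundles and homogeneous
spaces, Proc. Sympos. Pure Math. 3, Amer. Math. Soc., Providence, 1961,
7--38.

\bibitem{BKKMP} T.~Banakh, Ya.~Kholyavka, K.~Kuhlmann, M.~Machura and
O.~Potyatynyk, The dimension of the space of $\R$-places of certain rational
function fields, arXiv:1110.5076.

\bibitem{BM} E.~Bierstone and P.~D. Milman, Arc-analytic functions, Invent.
Math. 101 (1990), 411--424.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, Real Algebraic Geometry,
Ergeb. Math. Grenzgeb. (3) 36, Springer, Berlin, 1998.

\bibitem{Br} G.~W. Brumfiel, Witt rings and K-theory, Rocky Mountain J.
Math. 14 (1984), 733--765.

\bibitem{Hi} H.~Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero, Ann. of Math. (2) 79 (1964),
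109--326.

\bibitem{KN} J.~Koll\'ar and K.~Nowak, Continuous rational functions on real
and $p$-adic varieties, Math. Z. 279 (2015), 85--97.

\bibitem{Ku} W.~Kucharz, Some conjectures on stratified-algebraic vector
bundles, J. Singul. 12 (2015), 92--104.

\bibitem{KK1} W.~Kucharz and K.~Kurdyka, Stratified-algebraic vector
bundles, J. Reine Angew. Math. 745 (2018), 105--154.

\bibitem{KK2} W.~Kucharz and K.~Kurdyka, Comparison of stratified-algebraic
and topological K-theory, J. Singul. 22 (2020), 321--336. Theorem numbers
refer to the 2015 preprint, arXiv:1511.04238.

\bibitem{Lam} T.~Y. Lam, Introduction to Quadratic Forms over Fields, Grad.
Stud. Math. 67, Amer. Math. Soc., Providence, 2005.

\bibitem{Ma} L.~Mah\'e, Signatures et composantes connexes, Math. Ann. 260
(1982), 191--210.

\bibitem{Pf1} A.~Pfister, Zur Darstellung von $-1$ als Summe von Quadraten
in einem K\"orper, J. London Math. Soc. 40 (1965), 159--165.

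\bibitem{Pf2} A.~Pfister, Quadratische Formen in beliebigen K\"orpern,
Invent. Math. 1 (1966), 116--132.

\end{thebibliography}

\end{document}
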